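\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Uniform upper estimates and Baire category]{Uniform upper estimates and the\\ Baire category theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Causey's theorem on uniform upper estimates for convex block sequences, using only the Baire category and Hahn--Banach theorems. The base case yields the theorems of Knaust--Odell and of Freeman.
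\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B03; Secondary: 46B06.}
\thanks{\textit{Key words}: Uniform boundedness, Baire category, probability blocks.}

\maketitle

\section{Introduction}

Knaust and Odell \cite{KO,KO2} discovered that upper $c_0$ and $\ell_p$ estimates for subsequences of weakly null sequences are automatically uniform. Freeman \cite{F} extended this to every basis.

\begin{theorem}\label{freeman}
Let $(g_n)$ be a seminormalized basic sequence which dominates some subsequence of each weakly null sequence in a Banach space $X$. Then, for some constant $C$, it $C$-dominates some subsequence of each weakly null sequence in $B_X$.
\end{theorem}

Subsequences form level zero of the repeated averages hierarchy of Argyros, Mercourakis and Tsarpalias \cite{AMT}. Causey \cite{C} proved a version of Theorem \ref{freeman} at every countable level, and more generally for every homogeneous probability block. The proofs in \cite{KO,KO2,F} pass through spaces $C(K)$ with $K$ countable. The proof in \cite{C}, like that of a related theorem in \cite{BCF}, locates a countable ordinal at which uniformity first fails and performs a gliding hump argument there. It also uses several Ramsey theorems and a transfinite combinatorial theorem from \cite{CN}. Our purpose is to prove Causey's theorem without any of these tools. We first recall its setting.

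Let $X$ be a real or complex Banach space. Write $x\otimes e_n$ for the sequence with $x$ in position $n$ and zeros elsewhere, and $c_{00}(X)$ for the span of these sequences. A \emph{subsequential space on} $X$ is a Banach space $(R,r)$ with $c_{00}(X)\subset R\subset\ell_\infty(X)$ whose closed unit ball $B_R$ lies in $B_{\ell_\infty(X)}$ and is closed under taking subsequences. A norm $s$ on $c_{00}(X)$ is \emph{bimonotone} if $s(x\otimes e_n)=\|x\|$ for all $x,n$, and restricting a sequence to an interval never increases $s$. We extend $s$ to $\ell_\infty(X)$ by
\[
s\bigl((x_n)_{n=1}^\infty\bigr)=\sup_t\, s\Bigl(\sum_{n=1}^t x_n\otimes e_n\Bigr)\in[0,\infty].
\]
Its \emph{natural domain} is $S=\{\varsigma:s(\varsigma)<\infty\}$.

Let $[M]$ be the set of infinite subsets of $M\subset\nn$. A probability block $P$, defined in Section \ref{blocks}, assigns to $\varsigma=(x_i)$ and $N\in[\nn]$ a convex block sequence $\EE^P_N\varsigma$ of $(x_i)_{i\in N}$. For $M\in[\nn]$ put
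\[
p^P_M(\varsigma)=\sup_{N\in[M]}s(\EE^P_N\varsigma).
\]
Thus $p^P_M(\varsigma)\leqslant C$ means that $\EE^P_N\varsigma\in CB_S$ for all $N\in[M]$. The following is the main theorem of \cite{C} (Theorem 1.4 there), together with the comparison of constants in \cite[Remark 1.5]{C}.

\begin{theorem}\label{main}
Let $P$ be a $\xi$-homogeneous probability block, $\xi<\omega_1$. For $X$, $(R,r)$, $s$ and $S$ as above, these conditions are equivalent.
\begin{enumerate}
\item Each $\varsigma\in R$ admits $M\in[\nn]$ such that $\EE^P_N\varsigma\in S$ for all $N\in[M]$.
\item Each $\varsigma\in R$ admits $M\in[\nn]$ with $p^P_M(\varsigma)<\infty$.
\item For some constant $C$, each $\varsigma\in B_R$ admits $M\in[\nn]$ with $p^P_M(\varsigma)\leqslant C$.
\item Given $L\in[\nn]$, each $\varsigma\in R$ admits $M\in[L]$ such that $\EE^P_N\varsigma\in S$ for all $N\in[M]$.
\item Given $L\in[\nn]$, each $\varsigma\in R$ admits $M\in[L]$ with $p^P_M(\varsigma)<\infty$.
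\item For some constant $C$ and all $L\in[\nn]$, each $\varsigma\in B_R$ admits $M\in[L]$ with $p^P_M(\varsigma)\leqslant C$.
\end{enumerate}
Let $\Gamma(R,S,P)\in[0,\infty]$ be the infimum of the constants in $(6)$. If $Q$ is a $\upsilon$-homogeneous probability block and $\upsilon\leqslant\xi$, then $\Gamma(R,S,P)\leqslant\Gamma(R,S,Q)$. In particular, $\Gamma(R,S,P)$ is the same for all $\xi$-homogeneous $P$.
\end{theorem}

\begin{rem}
The proof has two ingredients. Uniformity comes from Proposition \ref{ubp}, which adapts the classical proof of the open mapping theorem, and of Zabreiko's lemma \cite{Z}, to a family of seminorms indexed by infinite sets. The dependence of the convex coefficients on position is handled by Lemma \ref{select}, which transfers an upper estimate directly from one family of averages to another.

Some devices come from the earlier proofs. Exchanging finitely many initial terms appears in \cite[Lemma 2.5]{F} and \cite[Proposition 6.3]{C}; the latter credits a similar argument to Johnson, see \cite{O}. Comparing averages through a norming functional, while discarding the least point of each support, appears in \cite[Theorem 5.4 and Lemma 6.11]{C}. There it is used to transfer the \emph{failure} of an estimate. Transferring the estimate itself is what lets us avoid stabilizing the functionals.

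The ordinal-indexed variant \cite[Theorem 6.1]{C}, through which Theorem \ref{main} was first proved, is neither used nor reproved here.
\end{rem}

Theorem \ref{freeman} and \cite[Theorem 1.3 and Corollary 1.7]{C} assume only that one blocking of each sequence lies in $S$. To cover these statements we add the following complement. Its proof uses the Galvin--Prikry theorem, and it plays no part in the proof of Theorem \ref{main}.

\begin{proposition}\label{single}
The conditions of Theorem \ref{main} are also equivalent to
\begin{enumerate}
\item[(0)] Each $\varsigma\in R$ admits $M\in[\nn]$ with $\EE^P_M\varsigma\in S$.
\end{enumerate}
\end{proposition}

For $\xi=0$, the equivalence of (0), (2) and (3) is \cite[Theorem 1.3]{C}. For weakly null sequences we obtain the following.

\begin{corollary}\label{cor}
Let $P$ be a $\xi$-homogeneous probability block and $(g_n)$ a seminormalized basic sequence. Suppose that for each weakly null sequence $\varsigma$ in $X$, some $\EE^P_M\varsigma$ is dominated by $(g_n)$. Then there is $C$ with the following property. For each weakly null $\varsigma$ in $B_X$, every $L\in[\nn]$ has an infinite subset $M$ such that $(g_n)$ $C$-dominates $\EE^P_N\varsigma$ for all $N\in[M]$. One constant $C$ serves for all $\xi$-homogeneous blocks.
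\end{corollary}

\section{A principle of uniform boundedness}

In the proof of the open mapping theorem, category provides approximate solutions and a geometric series makes them exact. We follow the same plan, shrinking an infinite set at each step. The last step costs an error of order $k$ on the $k$th term of the series, and the geometric weights absorb it. Seminorms are allowed to take the value $\infty$.

\begin{proposition}\label{ubp}
Let $(R,r)$ be a Banach space and let $p_M$, $M\in[\nn]$, be lower semicontinuous seminorms on $R$ such that
\begin{enumerate}[(a)]
\item $p_M\leqslant p_L$ whenever $M\in[L]$,
\item for any infinite sets $M_1\supset M_2\supset\cdots$, some $M\in[\nn]$ satisfies $p_M\leqslant p_{M_k}+2kr$ for all $k$,
\item for any $u\in R$ and $L\in[\nn]$, some $M\in[L]$ satisfies $p_M(u)<\infty$.
\end{enumerate}
Then $\sup_{u\in B_R}\inf_{M\in[\nn]}p_M(u)<\infty$.
\end{proposition}

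\begin{proof}
For $C>0$ and $K\in[\nn]$ let
\[
A(C,K)=\{u\in R: p_M(u)\leqslant C\text{ for some }M\in[K]\}.
\]
We claim that there are $n\in\nn$, $L\in[\nn]$ and a nonempty open set $U$ such that $U\subset\overline{A(n,K)}$ for every $K\in[L]$. If not, starting from $U_0=R$ and $L_0=\nn$, we can choose $L_n\in[L_{n-1}]$ and open balls $U_n$ of radius at most $1/n$ with
\[
\overline{U_n}\subset U_{n-1}\setminus A(n,L_n).
\]
Take $u\in\bigcap_nU_n$, and an infinite set $L$ with $L\setminus L_n$ finite for all $n$. By (c), $p_M(u)\leqslant n$ for some $M\in[L]$ and some $n$. Since $M\cap L_n$ is infinite, (a) gives $u\in A(n,L_n)$. This contradiction proves the claim.

Choose $z$ and $\delta>0$ with $z+\delta B_R\subset U$. By (c), we may shrink $L$ so that $p_L(z)<\infty$. Put $C=(n+p_L(z))/\delta$. For $K\in[L]$, (a) and the triangle inequality give $\delta^{-1}(A(n,K)-z)\subset A(C,K)$. Hence
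\begin{equation}\label{dense}
B_R\subset\overline{A(C,K)}\qquad\text{for all }K\in[L].
\end{equation}

Fix $u_0\in B_R$ and put $M_0=L$. Given $u_{k-1}\in B_R$ and $M_{k-1}\in[L]$, use \eqref{dense} to choose $v_k\in R$ and $M_k\in[M_{k-1}]$ with
\[
r(u_{k-1}-v_k)\leqslant 1/2,\qquad p_{M_k}(v_k)\leqslant C,
\]
and set $u_k=2(u_{k-1}-v_k)\in B_R$. Then $r(v_k)\leqslant3/2$ and $u_0=\sum_{k=1}^\infty2^{1-k}v_k$. With $M$ as in (b), lower semicontinuity yields
\[
p_M(u_0)\leqslant\sum_{k=1}^\infty2^{1-k}p_M(v_k)\leqslant\sum_{k=1}^\infty2^{1-k}(C+3k)=2C+12.\qedhere
\]
\end{proof}

\section{Domination by a basis}

We deduce Corollary \ref{cor} as in \cite[Section 3]{C}. After an equivalent renorming, $(g_n)$ is normalized and bimonotone. Then
\[
s\bigl((x_n)\bigr)=\sup\Bigl\{\Bigl\|\sum_na_nx_n\Bigr\|:(a_n)\in c_{00},\ \Bigl\|\sum_na_ng_n\Bigr\|\leqslant1\Bigr\}
\]
is a bimonotone norm on $c_{00}(X)$, and a bounded sequence $\varsigma$ satisfies $s(\varsigma)\leqslant C$ exactly when $(g_n)$ $C$-dominates it. The weakly null sequences, with the supremum norm, form a subsequential space $R$. The hypothesis of the corollary is now condition (0). Its conclusion is condition (6), with any $C>\Gamma(R,S,P)$. The case $\xi=0$ gives Theorem \ref{freeman}.

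\section{Combinatorics}

We write $L(i)$ for the $i$th smallest element of $L\in[\nn]$, and set $L(E)=\{L(i):i\in E\}$. The notation $E<F$ means that every element of $E$ is smaller than every element of $F$. A \emph{spread} of $\{m_1<\dots<m_t\}$ is a set $\{l_1<\dots<l_t\}$ with $l_i\geqslant m_i$ for all $i$. For example, $L(E)$ is a spread of $E$. Subsets of $\nn$ carry the topology of $\{0,1\}^\nn$.

A family $\cP$ of finite subsets of $\nn$ is \emph{regular} if it is compact and contains all subsets and spreads of its members. Let $MAX(\cP)$ be the set of \emph{maximal} members, those which are not proper initial segments of other members. Put $\cP^0=\cP$ and $\cP^{\beta+1}=\cP^\beta\setminus MAX(\cP^\beta)$, and take intersections at limit ordinals. The least $\beta$ with $\cP^\beta=\varnothing$ is $\rank\cP$. Each $\cP^\beta$ is closed under initial segments, so if it is nonempty it has the empty set as a member.

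A regular family $\cP$ is \emph{nice} if it contains all singletons and $F\cup\{n\}\in\cP$ whenever $F\in\cP\setminus MAX(\cP)$ and $n>F$. In that case,
\begin{equation}\label{initial}
\text{if }E\notin\cP,\text{ the longest initial segment of $E$ in $\cP$ is nonempty and maximal.}
\end{equation}
By compactness this also applies to infinite $E$. So each $N\in[\nn]$ is, in a unique way, the union of maximal members $F_1<F_2<\cdots$. We call these the \emph{$\cP$-pieces} of $N$. The $n$th piece is a locally constant function of $N$.

\begin{lemma}\label{section}
Let $\cQ$ be nice with rank $\alpha+1$. For every $a\in\nn$, the family
\[
\cQ_a=\{A: a<A,\ \{a\}\cup A\in\cQ\}
\]
is regular with rank at most $\alpha$.
\end{lemma}

\begin{proof}
Regularity is inherited from $\cQ$. By induction on $\beta$, a set $A>a$ belongs to $(\cQ_a)^\beta$ if and only if $\{a\}\cup A\in\cQ^\beta$. If $(\cQ_a)^\alpha$ were nonempty, we would have $\{a\}\in\cQ^\alpha$ and hence $\varnothing\in\cQ^{\alpha+1}$, which is false.
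\end{proof}

Given a nice family $\cP$, write $N\sim_kN'$ if $N$ and $N'$ have the same $n$th piece for every $n>k$.

\begin{lemma}\label{exchange}
Let $\cP$ be nice.
\begin{enumerate}[(i)]
\item For any infinite sets $M_1\supset M_2\supset\cdots$ there is $M\in[\nn]$ such that, for all $k$ and all $N\in[M]$, we have $N\sim_kN'$ for some $N'\in[M_k]$.
\item If $M\in[\nn]$ and $[M]$ is covered by closed sets $\cV_1,\cV_2,\ldots\subset[\nn]$, there are $K\in[M]$ and $k,m\in\nn$ such that, for all $N\in[K]$, we have $N\sim_kN'$ for some $N'\in\cV_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H_k$ be the union of the first $k$ pieces of $M_k$. Choose $M(1)<M(2)<\cdots$ with $H_k<M(k)\in M_k$. If $N\in[M]$, its pieces after the $k$th lie in $M_k$ and beyond $H_k$. Form $N'$ by replacing the first $k$ pieces of $N$ with $H_k$.

(ii) The space $[M]$ is a $G_\delta$ subset of $\{0,1\}^\nn$. By the Baire category theorem, some $\cV_m$ contains a nonempty open subset of $[M]$. So there is a union $H\subset M$ of finitely many, say $k$, successive maximal sets such that $\cV_m$ contains every member of $[M]$ beginning with $H$. Let $K=\{i\in M:i>H\}$, and form $N'$ by replacing the first $k$ pieces of $N$ with $H$.
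\end{proof}

\section{Probability blocks}\label{blocks}

A \emph{probability block} $P$ consists of a nice family $\cP$ and, for each $F\in MAX(\cP)$, a probability measure $\PP_F$ with support $F$. If $F_1<F_2<\cdots$ are the $\cP$-pieces of $N$ and $\varsigma=(x_i)$, then $\EE^P_N\varsigma$ is the sequence with terms
\[
\EE^P_N\varsigma(n)=\sum_{i\in F_n}\PP_{F_n}(i)x_i.
\]
In \cite{C}, $\PP_{F_n}$ is written $\PP_{N,n}$, and its dependence on $F_n$ alone is called the permanence property. Since $s(x\otimes e_n)=\|x\|$, the triangle inequality gives
\begin{equation}\label{head}
s(\EE^P_N\varsigma)\leqslant s(\EE^P_{N'}\varsigma)+2k\|\varsigma\|_\infty\qquad\text{whenever }N\sim_kN'.
\end{equation}

The block $P$ is \emph{$\xi$-sufficient} if, for every regular family $\mathcal F$ of rank at most $\omega^\xi$ and every $\delta>0$, each infinite set has an infinite subset $M$ such that
\[
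\PP_F(A)\leqslant\delta\qquad\text{for all }A\in\mathcal F\text{ and all }F\in MAX(\cP)\text{ with }F\subset M.
\]
It is \emph{$\xi$-homogeneous} if, in addition, $\rank\cP=\omega^\xi+1$. When $\xi=0$ the pieces are singletons, so $\EE^P_N\varsigma$ is the subsequence $\varsigma_N:=(x_{N(n)})_{n=1}^\infty$.

We need to pass from estimates for averages of $\varsigma_L$ to estimates for averages of $\varsigma$. The idea is to fix a point $a$ first, and then take $P$-averages so far out that they give little mass to the sets in $\cQ_a$. The set on which a function is nearly as large as its average has more mass than that. Together with $a$, it therefore contains a maximal member of $\cQ$.

\begin{lemma}\label{select}
Let $P$ be $\xi$-sufficient, and let $\cQ$ be nice with $\rank\cQ_a\leqslant\omega^\xi$ for all $a$. Fix $\varsigma=(x_i)\in B_{\ell_\infty(X)}$, $K,L\in[\nn]$, $C\geqslant0$ and $0<\ee<1$. Suppose that for every member of $[K]$, with $\cQ$-pieces $G_1<G_2<\cdots$, there are probability measures $\nu_n$ on $G_n$ such that
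\[
\sum_{n=1}^\infty\nu_n(\min G_n)\leqslant\ee\qquad\text{and}\qquad
s\Bigl(\Bigl(\sum_{i\in G_n}\nu_n(i)x_{L(i)}\Bigr)_{n=1}^\infty\Bigr)\leqslant C.
\]
Then $p^P_M(\varsigma)\leqslant C+6\ee$ for some $M\in[L]$.
\end{lemma}

\begin{proof}
Let $\delta_j=2^{-j}\ee$ and $K_0=K$. Given $K_{j-1}$, let $a_j$ be its second element. By sufficiency, choose $K_j\in[K_{j-1}]$ with $a_j<K_j$ such that
\begin{equation}\label{small}
\PP_F(A)\leqslant\delta_j\qquad\text{for all }A\in\cQ_{a_j}\text{ and all }F\in MAX(\cP)\text{ with }F\subset L(K_j).
\end{equation}
Put $b_j=\min K_j$, so that $a_1<b_1<a_2<b_2<\cdots$. Let $M=\{L(b_j):j\in\nn\}$.

Fix $N\in[M]$ and $t\in\nn$, and let $u=\sum_{n=1}^t\EE^P_N\varsigma(n)\otimes e_n$. We must show that $s(u)\leqslant C+6\ee$. By the Hahn--Banach theorem, there is a real-linear functional $f$ on $c_{00}(X)$ with $|f|\leqslant s$ and $f(u)=s(u)$. For $n,i\in\nn$ set
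\[
h_n(i)=f(x_{L(i)}\otimes e_n),\qquad c_n=f\bigl(\EE^P_N\varsigma(n)\otimes e_n\bigr).
\]
All these numbers lie in $[-1,1]$.

Fix $n$. Write the $n$th $\cP$-piece of $N$ as $F_n=L(E_n)$, and let $\min E_n=b_j$. Then $j\geqslant n$ and $E_n\subset K_j$. Put
\[
A_n=\{i\in E_n:h_n(i)\geqslant c_n-4\delta_j\},\qquad\theta=\PP_{F_n}(L(A_n)).
\]
Since $c_n$ is the mean of $h_n$ under the weights $\PP_{F_n}(L(i))$, we have
\[
0=\sum_{i\in E_n}\PP_{F_n}(L(i))\bigl(h_n(i)-c_n\bigr)\leqslant2\theta-4\delta_j(1-\theta).
\]
Thus $\theta\geqslant2\delta_j/(1+2\delta_j)>\delta_j$, and \eqref{small} shows that $L(A_n)\notin\cQ_{a_j}$. As $L(A_n)$ is a spread of $A_n$, also $A_n\notin\cQ_{a_j}$. That is, $\{a_j\}\cup A_n\notin\cQ$. By \eqref{initial}, this set has an initial segment $G_n\in MAX(\cQ)$. By construction,
\begin{equation}\label{large}
h_n(i)\geqslant c_n-4\delta_n\qquad\text{for all }i\in G_n\setminus\{\min G_n\}.
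\end{equation}

Because the $a_j$ and $b_j$ alternate, $G_1<G_2<\cdots$. These sets are therefore the $\cQ$-pieces of a member of $[K]$. Take $\nu_n$ as in the hypothesis and let $v_n=\sum_{i\in G_n}\nu_n(i)x_{L(i)}$. By \eqref{large},
\[
f(v_n\otimes e_n)-c_n=\sum_{i\in G_n}\nu_n(i)\bigl(h_n(i)-c_n\bigr)\geqslant-2\nu_n(\min G_n)-4\delta_n.
\]
Summing over $n\leqslant t$, we obtain
\[
s(u)=\sum_{n=1}^tc_n\leqslant f\Bigl(\sum_{n=1}^tv_n\otimes e_n\Bigr)+2\ee+4\ee\leqslant C+6\ee.\qedhere
\]
\end{proof}

\begin{corollary}\label{transfer}
Let $P$ be $\xi$-homogeneous and $Q$ be $\upsilon$-homogeneous, where $\upsilon\leqslant\xi$. For $\varsigma\in B_{\ell_\infty(X)}$, $K,L\in[\nn]$ and $0<\ee<1$, there is $M\in[L]$ with
\[
p^P_M(\varsigma)\leqslant p^Q_K(\varsigma_L)+6\ee.
\]
\end{corollary}

\begin{proof}
Write $\varsigma=(x_i)$. We may assume that $C=p^Q_K(\varsigma_L)$ is finite.

If $\upsilon=0$, take $M=L(K)$. For $N\in[M]$, the sum $\sum_{n=1}^t\EE^P_N\varsigma(n)\otimes e_n$ is a convex combination of sums $\sum_{n=1}^tx_{i_n}\otimes e_n$ with $i_n$ in the $n$th piece of $N$. Each of these has $s$-norm at most $C$.

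Let $\upsilon>0$, and denote the family and the measures of $Q$ by $\cQ$ and $\mathbb Q_G$. The sets with at most one element form a regular family of rank $2\leqslant\omega^\upsilon$. By sufficiency there are infinite sets $K\supset J_1\supset J_2\supset\cdots$ such that $\mathbb Q_G(\min G)\leqslant2^{-n}\ee$ for all $G\in MAX(\cQ)$ with $G\subset J_n$. Choose $J(1)<J(2)<\cdots$ with $J(n)\in J_n$. The $n$th $\cQ$-piece $G_n$ of any member of $[J]$ lies in $J_n$. In view of Lemma \ref{section}, Lemma \ref{select} applies with $J$ in place of $K$ and $\nu_n=\mathbb Q_{G_n}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $p_M=p^P_M$. By scaling, it suffices to verify each condition for $\varsigma\in B_R$. The implications $(6)\Rightarrow(4)\Rightarrow(1)$ are immediate. We prove $(1)\Rightarrow(2)\Rightarrow(5)\Rightarrow(3)\Rightarrow(6)$.

\smallskip
$(1)\Rightarrow(2)$. Fix $\varsigma\in B_R$ and take $M$ as in (1). The sets $\cV_m=\{N\in[\nn]:s(\EE^P_N\varsigma)\leqslant m\}$ cover $[M]$. They are closed, since each term of $\EE^P_N\varsigma$ is locally constant in $N$. Lemma \ref{exchange}(ii) and \eqref{head} give $K$, $k$ and $m$ with $p_K(\varsigma)\leqslant m+2k$.

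\smallskip
$(2)\Rightarrow(5)$. Fix $\varsigma\in B_R$ and $L\in[\nn]$. Since $\varsigma_L\in B_R$, there is $K$ with $p_K(\varsigma_L)<\infty$. Apply Corollary \ref{transfer} with $Q=P$.

\smallskip
$(5)\Rightarrow(3)$. We apply Proposition \ref{ubp}. Each $p_M$ is a lower semicontinuous seminorm on $R$, being the supremum of the continuous seminorms
\[
\varsigma\mapsto s\Bigl(\sum_{n=1}^t\EE^P_N\varsigma(n)\otimes e_n\Bigr)\leqslant t\|\varsigma\|_\infty\leqslant t\,r(\varsigma)\qquad(N\in[M],\ t\in\nn).
\]
Hypothesis (a) is clear, (b) follows from Lemma \ref{exchange}(i) and \eqref{head}, and (c) is condition (5).

\smallskip
$(3)\Rightarrow(6)$. More generally, suppose that (3) holds with constant $C$ for a $\upsilon$-homogeneous block $Q$, where $\upsilon\leqslant\xi$. Given $\varsigma\in B_R$ and $L\in[\nn]$, choose $K$ with $p^Q_K(\varsigma_L)\leqslant C$. Corollary \ref{transfer} shows that $P$ satisfies (6) with any constant greater than $C$. Taking $Q=P$ completes the cycle. Since (6) for $Q$ implies (3) for $Q$ with the same constant, we also obtain $\Gamma(R,S,P)\leqslant\Gamma(R,S,Q)$. \qed

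\section{Single blockings}

It remains to prove the complement, Proposition \ref{single}. We use the Galvin--Prikry theorem \cite{GP} in the following form: if a Borel set $\cV\subset[\nn]$ meets $[K]$ for every $K\in[\nn]$, then it contains $[K]$ for some $K\in[\nn]$.

\begin{proof}[Proof of Proposition \ref{single}]
Clearly (1) implies (0). Assume (0) and fix $\varsigma=(x_i)\in B_R$. If $\xi=0$, the $F_\sigma$ set $\{N:\varsigma_N\in S\}$ meets every $[K]$, because $\varsigma_K\in R$. So it contains some $[K]$, and (1) follows.

Let $\xi>0$. For a finite set $G$, let $G^-$ be $G$ with its second element deleted, if it has one. Put $\cQ=\{G:G^-\in\cP\}$. If $H$ is a subset or a spread of $G$, then $H^-$ is a spread of a subset of $G^-$. Also $(G\cup\{n\})^-=G^-\cup\{n\}$ when $|G|\geqslant2$ and $n>G$. It follows that $\cQ$ is nice, and it contains all two-element sets.

By Lemma \ref{section}, $\alpha:=\rank\cP_a\leqslant\omega^\xi$. Since $\alpha$ is a successor and $\omega^\xi$ is a limit, $\alpha<\omega^\xi$. Deleting the least element of a nonempty member of $\cQ_a$ leaves a member of $\cP_a$. Hence $(\cQ_a)^\alpha$ contains no singleton, and $\rank\cQ_a\leqslant\alpha+1\leqslant\omega^\xi$.

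Let $\cV_m$ consist of those $N\in[\nn]$ whose $\cQ$-pieces $G_n$ admit vectors
\[
v_n\in\operatorname{conv}\{x_i:i\in G_n\setminus\{\min G_n\}\}\qquad\text{with}\quad s\bigl((v_n)_{n=1}^\infty\bigr)\leqslant m.
\]
This set is closed, because the pieces are locally constant, the convex hulls are compact, and $s$ is lower semicontinuous under termwise convergence.

We claim that $\bigcup_m\cV_m$ meets every $[K]$. Inside $K$, choose points and finite sets
\[
a_1<b_1<I_1<a_2<b_2<I_2<\cdots\qquad\text{with }I_j\notin\cQ,
\]
and let $B=\{b_j:j\in\nn\}$. By (0), $\EE^P_M\varsigma_B\in S$ for some $M$. Let $F_n$ be the $n$th $\cP$-piece of $M$, and put $H_n=\{a_{\min F_n}\}\cup B(F_n)$. Then $H_n^-$ is a spread of $F_n$, so $H_n\in\cQ$. On the other hand, $H_n\cup I_{\max F_n}\notin\cQ$. By \eqref{initial}, the latter set has an initial segment $G_n\in MAX(\cQ)$ containing $H_n$. The sets $G_n$ are successive, and $B(F_n)\subset G_n\setminus\{\min G_n\}$. Therefore the vectors $v_n=\EE^P_M\varsigma_B(n)$ show that $\bigcup_nG_n$ belongs to some $\cV_m$. This proves the claim.

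By the Galvin--Prikry theorem, the sets $\cV_m$ cover some $[K]$. Apply Lemma \ref{exchange}(ii) to the family $\cQ$. Changing the first $k$ vectors $v_n$ increases $s$ by at most $2k$, so we obtain $K'\in[K]$ and $k,m$ with $[K']\subset\cV_{m+2k}$. Now Lemma \ref{select}, applied to $K'$ with $L=\nn$ and $\nu_n(\min G_n)=0$, gives $M$ with $p^P_M(\varsigma)<\infty$. Thus (2) holds.
\end{proof}

\end{document}
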